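\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\bC{{\mathbb C}}\def\bP{{\mathbb P}}\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}\def\cU{{\mathcal U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sdiv}{\Stab_{div}}
\newcommand{\Sdag}{\Stab^\dagger(X)}
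\newcommand{\mv}{{\mathbf v}}

\begin{document}

\title{Finiteness of Bridgeland Moduli Spaces on Del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Del Pezzo surface has only finitely many Bridgeland moduli spaces in each dimension. More precisely, as both the Chern character and the divisorial stability condition vary, only finitely many varieties of a given dimension occur as normalized components. In particular this holds for Gieseker moduli spaces, with no bound on the rank or the polarization. We show that pulling back to a K3 double cover preserves Bridgeland stability, and then use autoequivalences of the K3 surface to compare moduli spaces of different ranks. The theorem fails for the blow-up of $\bP^2$ at nine very general points.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a complex Del Pezzo surface. A real divisor $D$ and a real ample divisor $H$ determine a Bridgeland stability condition $\sigma=\sigma_{D,H}$ on the bounded derived category $D(S)$, and we write $\Sdiv(S)$ for the set of these. For each Chern character $v$ there is a stack $\cM_\sigma(v)$ of $\sigma$-semistable objects, with a good moduli space $M_\sigma(v)$. Every moduli space of Gieseker semistable sheaves on $S$ arises in this way.

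The first structural question about these spaces was their projectivity. It was settled with quiver representations for $\bP^2$ by Arcara, Bertram, Coskun and Huizenga \cite{ABCH}, and for $\bP^1\times\bP^1$ and $Bl_p\bP^2$ by Arcara and Miles \cite{AM}. Mizuno and Yoshida \cite{MY26}, building on \cite{LLL}, have now proved it on all surfaces. The next question is which projective varieties occur, and how many of them there are.

On a K3 surface this is well understood. For a primitive class and a generic stability condition, the deformation type of the moduli space depends only on its dimension \cite{Yos,BM1}. There are finitely many Fourier--Mukai partners \cite{BMac}, and each smooth moduli space has finitely many hyperk\"ahler birational models \cite{MY15}. A large group of autoequivalences is available to change the class of an object.

A Del Pezzo surface has no such symmetry. Its autoequivalences are standard \cite{BO}, so they preserve the rank up to sign, while moduli spaces of a fixed dimension occur in arbitrarily high rank. Some coincidences are known. For example, Dr\'ezet \cite{Dre} identified the moduli spaces of height zero on $\bP^2$ with spaces of Kronecker modules, and thereby found infinite sequences of Chern characters with isomorphic moduli spaces. We show that all but finitely many moduli spaces of a given dimension are repetitions of this kind.

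Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $S$ be a Del Pezzo surface and $n\geq0$. As $v$ ranges over all Chern characters and $\sigma$ over $\Sdiv(S)$, the normalizations of the $n$-dimensional irreducible components of the spaces $M_\sigma(v)$ fall into finitely many isomorphism classes.
\end{thm}

If the central charge satisfies $\Im Z(v)>0$, then $M_\sigma(v)$ is already normal. In this case we also obtain a statement about the entire moduli stack.

\begin{thm}\label{thm:stacks}
Fix a Del Pezzo surface $S$ and $n\geq2$. Consider the stacks $\cM_\sigma(v)$ that contain a stable object and satisfy $\Im Z(v)>0$ and $\dim M_\sigma(v)=n$. They fall into finitely many isomorphism classes.
\end{thm}

\begin{cor}\label{cor:main}
Fix $n\geq2$.
\begin{itemize}
\item[$(1)$] On a given Del Pezzo surface, as the polarization and the Chern character vary, there are up to isomorphism only finitely many $n$-dimensional Gieseker moduli spaces that contain a stable sheaf.
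\item[$(2)$] Over all Del Pezzo surfaces, the $n$-dimensional spaces $M_\sigma(v)$ without strictly semistable objects are smooth and have finitely many deformation types.
\end{itemize}
\end{cor}

The Del Pezzo condition matters here. In Proposition \ref{pro:nine} we show that the blow-up of $\bP^2$ at nine very general points has infinitely many non-isomorphic smooth moduli spaces of dimension two. Our proofs do not give an explicit bound for the number of isomorphism classes, and we do not treat stability conditions outside $\Sdiv(S)$.

We find the missing symmetry on a K3 surface $X$ that doubly covers $S$. The key point is that pulling back along this ramified cover preserves Bridgeland semistability, for every $D$ and $H$ (Theorem \ref{thm:pullback}). For the \'etale K3 cover of an Enriques surface, stability conditions were compared by Macr\`i, Mehrotra and Stellari \cite{MMS}, and Perry, Pertusi and Zhao \cite{PPZ} studied moduli spaces in Enriques categories through fixed loci. For ramified double covers, Collins and Polishchuk \cite{CP} constructed stability conditions by gluing. Fixed loci of the involutions induced on moduli spaces over a K3 double plane were analyzed by Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS}.

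Section \ref{sec:tools} collects the results that we quote, and Section \ref{sec:strategy} explains the plan. In Section \ref{sec:pullback} we compare stability on $S$ and $X$. In Section \ref{sec:K3} we prove an equivariant finiteness theorem on $X$, and in Section \ref{sec:proofs} we deduce the results above. Section \ref{sec:nine} contains the example with nine points. Two calculations are left to the appendix.

\section{Definitions and tools}\label{sec:tools}

We work over $\bC$, and all functors are derived.

\subsection{Divisorial stability conditions}

Let $Y$ be a smooth projective surface, and let $D,H$ be real divisor classes with $H$ ample. For $G\in D(Y)$ write $e^{-D}\ch(G)=(r,c,e)$, and set
$$Z_{D,H}(G)=-\int e^{-(D+iH)}\ch(G)=-e+\frac r2H^2+i\,c.H.$$
Let $\cA_{D,H}$ be the tilt of $\mathrm{Coh}(Y)$ generated by torsion sheaves, slope-stable sheaves with $c.H>0$, and shifts $G[1]$ of slope-stable sheaves with $c.H\leq0$. Then $\sigma_{D,H}=(Z_{D,H},\cA_{D,H})$ is a stability condition with the support property, and it depends continuously on $(D,H)$; see \cite{Bri,AB} and \cite[Theorem 6.10]{MS}.

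We write $\cP(\phi)$ for the category of semistable objects of phase $\phi$, and $\phi^-(G)$ for the smallest phase of a Harder--Narasimhan factor of $G$. For a fixed object, $\phi^-$ is continuous in the stability condition, stability is open, and semistability is closed. The stable objects of $\cA_{D,H}$ with $r=0$ and $c=0$ are exactly the skyscraper sheaves $\cO_y$, and they have phase $1$.

The stack $\cM_\sigma(v)$ parametrizes semistable objects of class $v$ in the heart. It is of finite type with affine diagonal, and it has a proper good moduli space $M_\sigma(v)$ \cite{AHLH,BLM,LLL}, which is projective \cite{MY26}. The closed points of the stack, and of the space, correspond to the polystable objects.

\subsection{K3 surfaces}\label{sec:K3tools}

Let $X$ be a projective K3 surface. Let $N\subset H^*(X,\bZ)$ be its algebraic Mukai lattice, of signature $(2,\rho)$, and let $\mv(A)\in N$ be the Mukai vector of $A$. Thus $(\mv(A),\mv(B))=-\chi(A,B)$. A \textbf{root} is a class $\delta\in N$ with $\delta^2=-2$.

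We identify a central charge $Z=(\Omega,-)$ with $\Omega\in N_\bC$. Let $P_0$ be the set of $\Omega$ that are orthogonal to no root, and whose real and imaginary parts span a positive definite plane. Let $\Sdag$ be Bridgeland's distinguished component of the space of stability conditions. It contains $\Sdiv(X)$. We use the following facts.

\begin{itemize}
\item[(K1)] A stable object $U$ has $\mv(U)^2\geq-2$. Non-isomorphic stable objects $U,U'$ of the same phase have $(\mv(U),\mv(U'))\geq0$. Both follow from Serre duality.
\item[(K2)] The central charge makes $\Sdag$ a covering space of a connected component of $P_0$. The group of autoequivalences that preserve $\Sdag$ and act trivially on $H^*(X,\bZ)$ acts freely and transitively on each fiber \cite[Theorem 1.1]{Bri}.
\item[(K3)] Every Hodge isometry of $H^*(X,\bZ)$ that preserves the orientation of positive $4$-spaces is induced by an autoequivalence preserving $\Sdag$ \cite[Proposition 7.9]{Har}.
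\item[(K4)] If $(Z,\cP)\in\Sdag$ and $\delta$ is a root with $Z(\delta)\in\bR_{<0}$, then $\delta$ is the Mukai vector of an object of $\cP(1)$. For generic stability conditions, semistable objects of class $\delta$ exist by \cite[Theorem 2.15]{BM2}, and they stay semistable on the closure of a chamber.
\end{itemize}

\subsection{The double cover}\label{sec:cover}

On a Del Pezzo surface $S$ the system $|-2K_S|$ has no base points. Let $f\colon X\to S$ be the double cover branched over a smooth member. Then $X$ is a K3 surface and $f_*\cO_X=\cO_S\oplus\omega_S$. We write $\iota$ for the covering involution and $j\colon R\to X$ for the ramification curve. The line bundle $\cO_X(R)\cong f^*\omega_S^{-1}$ is ample. The functor $f^*$ has the left adjoint $A\mapsto f_*(A(R))$, and
\begin{equation}\label{eqn:adjoint}
\Ext^i(f^*E,f^*E')=\Ext^i(E,E')\oplus\Ext^i(E,E'\otimes\omega_S).
\end{equation}

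An \textbf{equivariant object} is an object $A\in D(X)$ with an isomorphism $\alpha\colon\iota^*A\to A$ such that $\alpha\circ\iota^*\alpha=\mathrm{id}$. The category of these is equivalent to the bounded derived category of equivariant sheaves \cite{Ela}. Every pullback $f^*E$ is naturally equivariant. If $A$ is equivariant, then $f_*A$ and $j^*A$ split into eigenobjects, which we denote by superscripts $+$ and $-$. We have $(f_*f^*E)^+=E$ and $(j^*f^*E)^-=0$. The following converse is a form of the semiorthogonal decomposition in \cite[Section 5]{CP}.

\begin{lem}\label{lem:criterion}
If $A$ is equivariant and $(j^*A)^-=0$, then the natural map $f^*((f_*A)^+)\to A$ is an isomorphism.
\end{lem}

\begin{proof}
Its cone $G$ satisfies $(f_*G)^+=0$ and $(j^*G)^-=0$. Suppose that $G\neq0$, and let $G_0$ be its top cohomology sheaf. Locally over $S$, the curve $R$ has an anti-invariant equation $t$. Since $f_*G_0$ is entirely anti-invariant, we have $tG_0=0$. Therefore the top cohomology sheaf of $j^*G$ is $G_0$ itself, which is non-zero and anti-invariant. This is a contradiction.
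\end{proof}

\section{Outline of the strategy}\label{sec:strategy}

To $\sigma=\sigma_{D,H}$ on $S$ we associate the $\iota$-invariant stability condition
$$\tau=\sigma_{f^*D,f^*H}\in\Sdag.$$
To a class $v$ on $S$ we associate the Mukai vector $w$ of $f^*v$. By \eqref{eqn:adjoint} and Serre duality,
\begin{equation}\label{eqn:square}
w^2=-2\chi(v,v).
\end{equation}
Thus fixing the expected dimension $1-\chi(v,v)$ of $M_\sigma(v)$ amounts to fixing $w^2$.

Let $\cM^\iota_\tau(w)$ be the stack of equivariant objects $(A,\alpha)$ with $A\in\cM_\tau(w)$. The forgetful morphism to $\cM_\tau(w)$ is affine and of finite type. So $\cM^\iota_\tau(w)$ is of finite type, and it has a good moduli space that is affine over $M_\tau(w)$ \cite[Lemma 4.14]{Alp}.

We first show that $f^*$ identifies $\cM_\sigma(v)$ with an open substack of $\cM^\iota_\tau(w)$, which is also closed when $\Im Z(v)>0$. The difficulty is that an invariant subobject of $f^*E$ need not come from $S$, as $\cO_X(-R)\subset\cO_X$ shows. We prove that tensoring with $\cO_X(R)$ raises phases, and that this forces the maximal destabilizing subobject to descend.

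We then show that, for fixed $w^2>0$, the relevant stacks $\cM^\iota_\tau(w)$ fall into finitely many isomorphism classes. Reduction theory leaves finitely many numerical possibilities for $(w,\tau)$. When two pairs have the same numerical type, we construct an autoequivalence of $D(X)$ that commutes with $\iota$ and identifies their moduli stacks.

This autoequivalence need not preserve $f^*D(S)$, and it may change the rank. However, it takes components of one equivariant stack to components of the other, and each of these stacks has finitely many components.

\section{Pulling back to the K3 surface}\label{sec:pullback}

In this section $\sigma$, $\tau$, $v$ and $w$ are as in Section \ref{sec:strategy}. We write $\cA_\sigma$ and $\cA_\tau$ for the two hearts. The map $f$ is flat, and it preserves slope-semistability (the proof of \cite[Lemma 3.2.2]{HL} applies to real $H$). Hence $f^*\cA_\sigma\subset\cA_\tau$. Since $f^*$ kills no object, it follows that $E\in\cA_\sigma$ if and only if $f^*E\in\cA_\tau$. Moreover $Z_\tau(f^*E)=2Z_\sigma(E)$.

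\subsection{Twisting by the ramification curve}

Inequalities like the next one are called Bayer properties in \cite{LLL}. Li and Zhao \cite{LZ} used a comparison of this kind to prove smoothness of moduli spaces. We need it for a divisor $R$ that is not assumed to be proportional to the polarization.

\begin{lem}\label{lem:twist}
Let $U$ be $\tau$-stable of phase $\phi$. Then $\phi^-(U(R))\geq\phi$, and the inequality is strict unless $U$ is a shift of a skyscraper sheaf.
\end{lem}

\begin{proof}
Set $\tau_s=\sigma_{f^*D-sR,f^*H}$ and $h(s)=\phi^-_{\tau_s}(U)$. Then $h$ is continuous, $h(0)=\phi$, and $h(1)=\phi^-_\tau(U(R))$. By Appendix \ref{app:phase}, the phase of a $\tau_s$-stable object has non-negative derivative in $s$, and the derivative is positive unless the object is a shift of a skyscraper sheaf.

Given $s_0$, choose a non-zero map $U\to V$ with $V$ a $\tau_{s_0}$-stable object of phase $h(s_0)$. For $s<s_0$ close to $s_0$, the object $V$ is still stable, and so
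$$h(s)\leq\phi_{\tau_s}(V)\leq\phi_{\tau_{s_0}}(V)=h(s_0).$$
A continuous function with this property at every point is non-decreasing. Finally, $h(s)$ is the phase of the stable object $U$ for $s$ near $0$. So $h$ is strictly increasing there, unless $U$ is a shift of a skyscraper sheaf.
\end{proof}

\subsection{Descent of subobjects}

\begin{lem}\label{lem:descent}
Let $E\in\cA_\sigma$, and let $0\to A\to f^*E\to B\to0$ be exact in $\cA_\tau$. Suppose that the subobject $A$ is preserved by the equivariant structure of $f^*E$, and that $\Hom(A(R),B)=0$. Then the sequence is the pullback of an exact sequence in $\cA_\sigma$.
\end{lem}

\begin{proof}
We have an exact triangle $A\to f^*E\to B$ of equivariant objects. Restricting to $R$ and taking anti-invariant parts gives
\begin{equation}\label{eqn:minus}
(j^*A)^-\cong(j^*B)^-[-1].
\end{equation}
On the other hand, the triangle $B(-R)\to B\to j_*j^*B$ gives an exact sequence
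$$\Hom(A,B[-1])\longrightarrow\Hom(j^*A,j^*B[-1])\longrightarrow\Hom(A,B(-R)).$$
The first group vanishes because $A$ and $B$ lie in a heart, and the last vanishes by assumption. So the middle group is zero. The isomorphism \eqref{eqn:minus} belongs to a direct summand of it, and therefore $(j^*A)^-=(j^*B)^-=0$.

By Lemma \ref{lem:criterion}, our triangle is the pullback of $(f_*A)^+\to E\to(f_*B)^+$. The outer terms lie in $\cA_\sigma$ because their pullbacks lie in $\cA_\tau$.
\end{proof}

\begin{thm}\label{thm:pullback}
Let $E\in\cA_\sigma$.
\begin{itemize}
\item[$(1)$] $E$ is $\sigma$-semistable if and only if $f^*E$ is $\tau$-semistable.
\item[$(2)$] If $E$ is $\sigma$-stable of phase $\phi$ and is not a skyscraper sheaf, then $f^*E$ is $\tau$-stable. Moreover, for all $E'\in\cP_\sigma(\phi)$ we have
$$\Hom(E,E'\otimes\omega_S)=0\quad\text{and}\quad\Ext^i(E',E)=0\ \text{ for }i\geq2.$$
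\end{itemize}
\end{thm}

\begin{proof}
(1) A destabilizing subobject of $E$ pulls back to one of $f^*E$. Conversely, suppose that $f^*E$ is not semistable. Let $A$ be its maximal destabilizing subobject, of phase $\psi$, and let $B$ be the quotient. By uniqueness, $A$ is preserved by the equivariant structure. Applying Lemma \ref{lem:twist} to the Jordan--H\"older factors of $A$ gives $\phi^-(A(R))\geq\psi$. All Harder--Narasimhan factors of $B$ have phase less than $\psi$, so $\Hom(A(R),B)=0$. By Lemma \ref{lem:descent}, $A$ descends to a destabilizing subobject of $E$.

(2) Let $A$ be the socle of $f^*E$ in $\cP_\tau(\phi)$, that is, its maximal polystable subobject, and let $B\in\cP_\tau(\phi)$ be the quotient. No summand of $A$ is a skyscraper sheaf. Otherwise we would have $\phi=1$ and
$$\Hom(\cO_{f(x)},E)=\Hom(\cO_x,f^*E)\neq0$$
for some $x$, and then $E\cong\cO_{f(x)}$ by stability. Lemma \ref{lem:twist} now gives $\phi^-(A(R))>\phi$. By Lemma \ref{lem:descent}, $A$ descends to a non-zero subobject of $E$ in $\cP_\sigma(\phi)$. Hence $A=f^*E$.

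Thus $f^*E$ is polystable, and $\Hom(f^*E,f^*E'(-R))=0$. This group contains $\Hom(E,E'\otimes\omega_S)$, which therefore vanishes. By \eqref{eqn:adjoint} we get $\End(f^*E)=\bC$, so $f^*E$ is stable. Serre duality on $S$ gives $\Ext^2(E',E)=0$. For $i>2$, the group $\Ext^i(E',E)$ is contained in $\Ext^i(f^*E',f^*E)$, which vanishes by Serre duality on $X$.
\end{proof}

It follows that $M_\sigma(v)$ is smooth of dimension $1-\chi(v,v)$ at every stable object other than a skyscraper sheaf. If $\Im Z(v)>0$, then no Jordan--H\"older factor of an object of $\cM_\sigma(v)$ is a skyscraper sheaf. In that case $\Ext^2(E,E)=0$ for all $E\in\cM_\sigma(v)$, so the stack is smooth and $M_\sigma(v)$ is normal \cite[Theorem 4.16]{Alp}.

\subsection{The map on moduli stacks}

\begin{pro}\label{pro:open}
The morphism $f^*\colon\cM_\sigma(v)\to\cM^\iota_\tau(w)$ is an open immersion, and its image is closed if $\Im Z(v)>0$. The induced morphism $g\colon M_\sigma(v)\to M_\tau(w)$ is finite and injective.
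\end{pro}

\begin{proof}
Let $(A,\alpha)$ be a family in $\cM^\iota_\tau(w)$ over a scheme $T$, and set $E=(f_*A)^+$. The map $f^*E\to A$ commutes with base change, so it is an isomorphism precisely over an open subscheme of $T$. There the fibers of $E$ are semistable by Theorem \ref{thm:pullback}. They have class $v$ because $f^*$ is injective on Chern characters. Since $(f_*f^*E)^+=E$, this identifies $\cM_\sigma(v)$ with an open substack $\cU$.

Let $E$ be polystable. Each skyscraper summand $\cO_{f(x)}$ contributes the Jordan--H\"older factors $\cO_x$ and $\cO_{\iota(x)}$ to $f^*E$. Each other stable summand $E_i$ contributes the single factor $f^*E_i$. By \eqref{eqn:adjoint} and Theorem \ref{thm:pullback}(2), the object $f^*E_i$ determines $E_i$. Hence $g$ is injective, and it is finite because it is proper.

Now assume that $\Im Z(v)>0$, and let $q$ be the map from $\cM^\iota_\tau(w)$ to its good moduli space. If $E$ is polystable, then so is $f^*E$, and $\Aut(f^*E)=\Aut(E)$ is a product of general linear groups. The equivariant structures on $f^*E$ correspond to elements of square one in this group, up to conjugation, and each such conjugacy class is closed. So $f^*E$ is a closed point of $\cM^\iota_\tau(w)$.

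Every semistable object on $S$ degenerates to a polystable one. Therefore, whenever a fiber of $q$ meets $\cU$, its unique closed point lies in $\cU$. Since $\cU$ is open, it contains the whole fiber. Thus $\cU=q^{-1}(q(\cU))$. Finally, $q(\cU)$ is the image of the proper space $M_\sigma(v)$ in a separated space, so it is closed.
\end{proof}

\section{Finiteness on the K3 surface}\label{sec:K3}

In this section $X$ is any projective K3 surface and $\iota$ is an automorphism with $\iota^2=\mathrm{id}$. The invariant lattice $N^\iota$ contains $H^0$, $H^4$ and an ample class. So it has signature $(2,\rho')$ with $\rho'\geq1$, and its orthogonal complement in $N$ is negative definite.

Fix an integer $m>0$. We call a pair $(w,\tau)$ \textbf{admissible} if
\begin{itemize}
\item $w\in N^\iota$ and $w^2=m$,
\item $\tau=(Z,\cP)\in\Sdag$ is $\iota$-invariant and $Z(w)\in\bR_{<0}$, and
\item $(w,\mv(A))\geq0$ for all $A\in\cP(1)$.
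\end{itemize}
By (K1), the last condition holds as soon as $\cP(1)$ contains a stable object of class $w$. We prove the following.

\begin{thm}\label{thm:K3}
For fixed $m$, the morphisms $\cM^\iota_\tau(w)\to M_\tau(w)$ associated to admissible pairs fall into finitely many isomorphism classes.
\end{thm}

We assume neither that $w$ is primitive nor that $\tau$ is generic.

\subsection{The type of an admissible pair}

Let $L=w^\perp\cap N^\iota$, a lattice of signature $(1,\rho')$, and set
$$\cC=\{x\in L_\bR\mid x^2>0\},\qquad\Lambda=\{\lambda\in L^\vee\mid-m-2\leq\lambda^2<0\}.$$
Two points of $\cC$ lie in the same \textbf{face} if they are in the same connected component of $\cC$ and every $\lambda\in\Lambda$ has the same sign ($+$, $-$ or $0$) on both. Faces are convex. The group $O(L)$ acts on them with finitely many orbits; see Appendix \ref{app:faces}. The numerical conditions in the next lemma are modeled on the description of walls in \cite{BM2}.

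\begin{lem}\label{lem:face}
Let $u\in N$ satisfy $u^2\geq-2$ and $0\leq(u,w)\leq m$. If $u$ is orthogonal to one point of a face $F$, then it is orthogonal to all of $F$.
\end{lem}

\begin{proof}
Write $u=\lambda+\frac{(u,w)}mw+u'$, with $\lambda\in L^\vee$ and $u'$ orthogonal to $N^\iota$. Since $u'^2\leq0$, we have $\lambda^2\geq-m-2$. The class $\lambda$ is orthogonal to a point of $\cC$, so either $\lambda=0$ or $\lambda\in\Lambda$. In both cases it vanishes on $F$.
\end{proof}

For an admissible pair, write
\begin{equation}\label{eqn:charge}
Z(u)=-(\xi,u)+i(\theta,u),\qquad\xi,\theta\in N^\iota_\bR.
\end{equation}
Then $\theta\in\cC$ and $(\xi,w)>0$. The action of $\widetilde{GL}{}_2^+(\bR)$ allows us to add a multiple of $\theta$ to $\xi$ without changing $\cP(1)$. So we may assume that $(\xi,\theta)=0$. The \textbf{type} of the pair is the triple $(w,F,\Sigma)$, where $F$ is the face containing $\theta$ and
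$$\Sigma=\{\text{roots }\delta\in N\mid(w,\delta)=(\theta,\delta)=0,\ (\xi,\delta)>0\}.$$

Let $\Gamma\subset O(N^\iota)$ be the finite index subgroup of isometries that act trivially on the discriminant group and preserve the orientation of positive planes. Each $\gamma\in\Gamma$ extends to $H^*(X,\bZ)$, acting as the identity on the orthogonal complement of $N^\iota$. The extension is an orientation-preserving Hodge isometry that commutes with $\iota^*$.

\begin{lem}\label{lem:types}
The types of admissible pairs lie in finitely many $\Gamma$-orbits.
\end{lem}

\begin{proof}
The arithmetic group $\Gamma$ has finitely many orbits on vectors of square $m$ \cite[Theorem 6.9]{BHC}. The stabilizer of $w$ has finite index in $O(L)$, so it has finitely many orbits on faces. Given $w$ and $F$, Lemma \ref{lem:face} shows that $\Sigma$ consists of roots orthogonal to both. These lie in a negative definite lattice, so there are finitely many choices for $\Sigma$.
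\end{proof}

\subsection{Joining pairs of the same type}

We now join two central charges by a path along which the moduli stack does not change. The idea is to move $\xi$ close to $w$ first, because there the classes of all Jordan--H\"older factors satisfy the hypotheses of Lemma \ref{lem:face}. The last step of the proof follows the method of Huybrechts \cite{Huy} for autoequivalences that fix a stability condition.

\begin{pro}\label{pro:join}
Let $(w',\tau')$ and $(w,\tau_1)$ be admissible pairs whose types are in the same $\Gamma$-orbit. Then there is an autoequivalence of $D(X)$ that commutes with $\iota^*$ up to isomorphism and takes $\cM_{\tau'}(w')$ onto $\cM_{\tau_1}(w)$.
\end{pro}

\begin{proof}
Let $\gamma\in\Gamma$ take the first type to the second type $(w,F,\Sigma)$. By (K3), $\gamma$ is induced by an autoequivalence $\Phi$ preserving $\Sdag$. Set $\tau_0=\Phi(\tau')$. It is fixed by $\iota_0=\Phi\iota^*\Phi^{-1}$, which acts on cohomology as $\iota^*$ does. For $k=0,1$, write the central charge of $\tau_k$ in the form \eqref{eqn:charge}, with vectors $\xi_k$ and $\theta_k$. Both central charges give the type $(w,F,\Sigma)$, and $w$ is non-negative on both categories $\cP_{\tau_k}(1)$.

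For a small $\epsilon>0$, consider the path of central charges consisting of three line segments,
$$(\xi_0,\theta_0)\ \longrightarrow\ (w+\epsilon\xi_0,\theta_0)\ \longrightarrow\ (w+\epsilon\xi_1,\theta_1)\ \longrightarrow\ (\xi_1,\theta_1).$$

\textit{We first show that the path lies in $P_0$.}

A point of an outer segment has the form $(aw+b\xi_k,\theta_k)$ with $a\geq0$ and $b>0$. These two vectors are orthogonal and have positive squares. Let $\delta$ be a root orthogonal to $\theta_k$. Then $(\xi_k,\delta)\neq0$, and we may assume that $(\xi_k,\delta)>0$. By (K4), $\delta$ is the class of an object of $\cP_{\tau_k}(1)$, so $(w,\delta)\geq0$. Therefore $(aw+b\xi_k,\delta)>0$.

A point of the middle segment is $(w+\epsilon\xi_s,\theta_s)$, where $\xi_s$ and $\theta_s$ are the linear interpolations for $s\in[0,1]$. By convexity, $\theta_s\in F$. The vectors $w$ and $\theta_s$ span a positive plane, and hence so do $w+\epsilon\xi_s$ and $\theta_s$ if $\epsilon$ is small.

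The quadratic form $\frac2m(w,u)^2-u^2$ is positive definite on $\theta_s^\perp\subset N_\bR$. By compactness of $[0,1]$, there is a constant $\kappa$ such that
$$|(\xi_s,u)|\leq\kappa\,(1+|(w,u)|)$$
for all $s$ and all $u\in N$ with $u^2\geq-2$ and $(\theta_s,u)=0$. Take $\epsilon<1/(2\kappa)$. Since $(w,u)$ is an integer, for these $u$ we obtain:
\begin{equation}\label{eqn:sign}
\text{if }(w,u)\neq0,\text{ then }(w+\epsilon\xi_s,u)\text{ is non-zero and has the sign of }(w,u).
\end{equation}
Let $\delta$ be a root orthogonal to $\theta_s$. If $(w,\delta)\neq0$, then $(w+\epsilon\xi_s,\delta)\neq0$ by \eqref{eqn:sign}. If $(w,\delta)=0$, then $\delta$ is orthogonal to $F$ by Lemma \ref{lem:face}, so one of $\pm\delta$ lies in $\Sigma$. Then $(\xi_0,\delta)$ and $(\xi_1,\delta)$ are non-zero of the same sign, and again $(w+\epsilon\xi_s,\delta)\neq0$.

By (K2), the path lifts to a path in $\Sdag$ from $\tau_0$ to some $\tau_2$, which has the same central charge as $\tau_1$.

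\textit{We next show that the moduli stack is constant along the lifted path.}

Fix one of the three segments and an object $A$ of class $w$. The set of points of the segment at which $A\in\cP(1)$ is closed. Suppose that $A\in\cP(1)$ at some point, and let $u_1,\ldots,u_l$ be the classes of its Jordan--H\"older factors there. We claim that $\Im Z(u_i)=0$ on the whole segment.

On an outer segment this is clear, since $\Im Z$ is constant. On the middle segment, we have $u_i^2\geq-2$, $(\theta_s,u_i)=0$ and $(w+\epsilon\xi_s,u_i)>0$ at the given point. So $(w,u_i)\geq0$ by \eqref{eqn:sign}. These numbers add up to $m$, and the claim follows from Lemma \ref{lem:face}.

The factors remain stable at nearby points, and by the claim they keep phase $1$. So the set where $A\in\cP(1)$ is also open. We conclude that $\cM_{\tau_0}(w)=\cM_{\tau_2}(w)$.

\textit{Finally, we correct $\Phi$ so that it commutes with $\iota^*$.}

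The autoequivalence $\iota_0$ fixes $\tau_0$ and every central charge on the path. By uniqueness of lifts, it fixes $\tau_2$. By (K2), there is an autoequivalence $\Psi$ acting trivially on cohomology with $\Psi(\tau_2)=\tau_1$. Then $\Psi\iota_0\Psi^{-1}$ and $\iota^*$ both fix $\tau_1$, and they have the same action on cohomology. By the freeness in (K2), they are isomorphic. So $\Psi\Phi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Let $\cK$ be the Fourier--Mukai kernel of an autoequivalence given by Proposition \ref{pro:join}. By uniqueness of kernels, $(\iota\times\iota)^*\cK\cong\cK$. Since $\End(\cK)=\bC$, we can rescale this isomorphism so that it is an equivariant structure, as in \cite{Plo}. The equivalence then transforms equivariant families into equivariant families. It induces an isomorphism $\cM^\iota_{\tau'}(w')\cong\cM^\iota_{\tau_1}(w)$ lying over an isomorphism $M_{\tau'}(w')\cong M_{\tau_1}(w)$. We conclude by Lemma \ref{lem:types}.
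\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We return to a Del Pezzo surface $S$, and fix one double cover $f\colon X\to S$. Suppose that $\cM_\sigma(v)$ contains a stable object $E$ that is not a skyscraper sheaf, and that $n=1-\chi(v,v)\geq2$. Then $f^*E$ is stable by Theorem \ref{thm:pullback}, and $w^2=2n-2$ by \eqref{eqn:square}. We rotate $\tau$ so that $f^*E$ has phase $1$, which changes neither the stable objects nor the invariance under $\iota$. The pair $(w,\tau)$ is then admissible for $m=2n-2$.

\subsection{Moduli stacks}

\begin{proof}[Proof of Theorem \ref{thm:stacks}]
The stack $\cM_\sigma(v)$ is smooth of dimension $-\chi(v,v)$, and all its stabilizers have positive dimension. So $\dim M_\sigma(v)\leq1-\chi(v,v)$, and the stable locus shows that equality holds. Thus the discussion above applies. By Proposition \ref{pro:open}, $\cM_\sigma(v)$ is an open and closed substack of $\cM^\iota_\tau(w)$. By Theorem \ref{thm:K3}, the latter is isomorphic to one of finitely many stacks of finite type, and each of these has finitely many open and closed substacks.
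\end{proof}

\subsection{Components that contain a stable object}

\begin{pro}\label{pro:stablecomp}
Theorem \ref{thm:main} holds for the irreducible components $W$ that contain a stable object.
\end{pro}

\begin{proof}
If the stable object is a skyscraper sheaf, then $W\cong S$. Otherwise the stable locus $W^s\subset W$ is smooth of dimension $n=1-\chi(v,v)$, and it is open in $M_\sigma(v)$. If $n=0$, then $W$ is a point.

Suppose that $n\geq2$. The preimage of $W^s$ in $\cM_\sigma(v)$ is an irreducible open substack. By Proposition \ref{pro:open}, it is dense in an irreducible component of $\cM^\iota_\tau(w)$, and $g(W)$ is the closure of the image of that component in $M_\tau(w)$. By Theorem \ref{thm:K3}, there are finitely many possibilities for the variety $g(W)$. The map $W\to g(W)$ is finite and bijective, so the two varieties have the same normalization.

Suppose that $n=1$. We show that the normalization $C$ of $W$ is $\bP^1$, using the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}. By Tsen's theorem there is a universal family $\cE$ over a dense open subset $V\subset W^s$. Let $\cK$ be the perfect complex on $V\times V$ with fibers $\RHom(\cE_s,\cE_t)$. By Theorem \ref{thm:pullback}(2), these fibers are concentrated in degrees $0$ and $1$. Since $\chi(v,v)=0$, they vanish exactly when $s\neq t$. Hence $(\det\cK)^{-1}\cong\cO(k\Delta)$ for some $k>0$, where $\Delta$ is the diagonal.

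The surface $S$ has a full exceptional collection \cite{Orl}, so the class of $\cE$ comes from $K(S)\otimes K(V)$. Therefore the class of $\cK$ comes from $K(V)\otimes K(V)$, and $\det\cK$ is an exterior product of line bundles. On $C\times C$, it follows that $k\Delta$ is linearly equivalent to a combination of fibers of the two projections. So multiplication by $k$ is zero on the Jacobian of $C$, and $C\cong\bP^1$.
\end{proof}

\subsection{Arbitrary components}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the support property, there are finitely many possibilities for the list of classes of the Jordan--H\"older factors of an object of $\cM_\sigma(v)$. So $M_\sigma(v)$ is covered by the images of finitely many direct sum morphisms
$$h\colon Y=\prod_i\Sym^{n_i}W_i\longrightarrow M_\sigma(v).$$
Here the $W_i$ are pairwise distinct irreducible components of spaces $M_\sigma(v_i)$ of the same phase as $v$, and each $W_i$ contains a stable object. These images are closed and irreducible. Hence every irreducible component $W$ of $M_\sigma(v)$ is the image of one such $h$.

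The stable summands of a polystable object can be grouped in only finitely many ways, so the proper map $h$ is finite. Let $Y^\circ\subset Y$ be the dense open set where each of the chosen points of $W_i$ is stable and lies on no other $W_{i'}$. By uniqueness of Jordan--H\"older factors, $h$ is injective on $Y^\circ$. So $Y\to W$ is finite and birational, and the normalizations satisfy
$$\widetilde W\cong\prod_i\Sym^{n_i}\widetilde W_i.$$
We may omit the factors with $\dim W_i=0$. Since $\sum_in_i\dim W_i=n$, Proposition \ref{pro:stablecomp} leaves finitely many possibilities for the product.
\end{proof}

\subsection{Gieseker moduli spaces and deformation types}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The class of a point has moduli space $S$, so in both parts we may assume that the rank or the first Chern class of $v$ is non-zero.

(1) Given a polarization $H$, take $D=\frac12K_S-sH$ with $s$ large enough that $\Im Z(v)>0$. For $t\gg0$, the $\sigma_{D,tH}$-(semi)stable objects of class $v$ are the $H$-Gieseker (semi)stable sheaves; see \cite[Section 14]{Bri} and \cite{LQ}. Now apply Theorem \ref{thm:stacks}.

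(2) Smoothness follows from Theorem \ref{thm:pullback}. Since there are no strictly semistable objects, a small change of $(D,H)$ does not affect the moduli space. For $s\gg0$, choose an integral divisor $D_0$ within a bounded distance of $D-sH$. Then $H'=(D-D_0)/s$ is close to $H$. After replacing $H$ by $H'$ and twisting by $\cO_S(-D_0)$, we may assume that $D=sH$. After another small change and possibly a shift, we may also assume that $s$ and $H$ are rational and that $\Im Z(v)>0$.

Choose a reference surface in each of the ten families of Del Pezzo surfaces. By moving the blown-up points, we put $S$ and its reference surface in a family of Del Pezzo surfaces over a smooth connected variety $T$, with constant Picard group and ample cone. By \cite[Theorems 1.3 and 1.4]{BLM}, for each class $u$ there is a relative stack of $\sigma_{D,H}$-semistable objects, with a good moduli space proper over $T$. If $\Im Z(u)>0$, this stack is smooth over $T$, because $\Ext^2(E,E)=0$ for all of its objects. Its image in $T$ is then open and closed, so its fibers are all empty or all non-empty.

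A fiber has a strictly semistable object of class $v$ if and only if $v=u+u'$ for two classes of the same phase that both have semistable objects on that fiber. So no fiber has one. The relative moduli space for $v$ is therefore smooth and proper over $T$. It deforms $M_\sigma(v)$ to a moduli space on the reference surface, and Theorem \ref{thm:stacks} applies there.
\end{proof}

\section{Failure of finiteness for nine points}\label{sec:nine}

The blow-up of $\bP^2$ at eight or fewer general points is a Del Pezzo surface. One more point is enough to make the conclusion of Theorem \ref{thm:main} false.

\begin{pro}\label{pro:nine}
Let $S$ be the blow-up of $\bP^2$ at nine very general points, with any polarization $H$. Then infinitely many pairwise non-isomorphic smooth projective surfaces occur as moduli spaces of $H$-stable sheaves on $S$.
\end{pro}

\begin{proof}
The surface $S$ has a unique anticanonical curve $C$, which is smooth with non-zero $j$-invariant. Its negative curves are $(-1)$-curves, and there are infinitely many of them \cite{Nag}. Its automorphism group is trivial \cite{Koi}.

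Let $e$ be a $(-1)$-curve. Contracting it gives a Del Pezzo surface $T_e$ of degree one. The pencil $|-K_{T_e}|$ has integral members and one base point. Let $J_e$ be the rational elliptic surface obtained by blowing up this base point. The pullback of the pencil to $S$ is $|\beta|$ with $\beta=C+e$, and its only non-integral member is $C\cup e$.

Let $M$ be the moduli space of semistable sheaves of rank $0$ with $c_1=\beta$ and $\chi=1$, and consider the support map $M\to|\beta|$. Over an integral member, the fiber is the compactified Jacobian, which is an irreducible curve. A semistable sheaf supported on $C\cup e$ has no subsheaf with $\chi>0$ supported on a single component. This forces it to be a line bundle of degree $1$ on $C$ and degree $0$ on $e$. These line bundles are stable, so this fiber is irreducible too.

Every sheaf $G\in M$ satisfies $\Hom(G,G\otimes\omega_S)=0$. On an integral member this follows from $K_S.\beta=-1$. On $C\cup e$ it follows from $K_S.e=-1$ and $K_S.C=0$. Hence $M$ is smooth of dimension $\beta^2+1=2$. It is a relatively minimal genus one fibration, and its generic fiber is $\Pic^1$ of the generic member of $|\beta|$, which is that member itself. Therefore $M\cong J_e$.

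The surface $J_e$ determines $T_e$, because its elliptic fibration is the anticanonical map and its sections are permuted transitively by translations. So it is enough to show that a given surface $T$ is isomorphic to $T_e$ for only finitely many $e$.

Each such $e$ gives a point $p_e\in T$ and an isomorphism $Bl_{p_e}T\cong S$ taking the exceptional curve to $e$. These points are distinct, since $\Aut(S)$ is trivial. Let $p$ be the base point of $|-K_T|$. Then $p_e$ lies on a member $C'\cong C$ of this pencil, and $\cO_{C'}(p-p_e)$ corresponds to $\cO_C(C)$ under the isomorphism. The pencil has non-constant $j$-invariant, for otherwise its singular members would be cuspidal and the $j$-invariant would be zero. So there are finitely many choices for $C'$. The isomorphisms $C\to C'$ induce finitely many maps on $\Pic^0$, so there are finitely many choices for $p_e$.
\end{proof}

\appendix

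\section{Calculations}

\subsection{The derivative of the phase}\label{app:phase}

Let $X$ be a K3 surface, let $D$ be a real divisor on $X$, and let $H$ and $R$ be ample. Suppose that $U$ is stable for $\sigma_{D-sR,H}$, with phase $\phi(s)$, and write $e^{-(D-sR)}\ch(U)=(r,c,e)$. Then
$$Z=-e+\frac r2H^2+i\,c.H,\qquad\frac{dZ}{ds}=-c.R+i\,r\,H.R.$$
The discriminant is $c^2-2re=\mv(U)^2+2r^2$. Therefore
\begin{align*}
\pi|Z|^2\,\frac{d\phi}{ds}=\Im\Big(\overline Z\,\frac{dZ}{ds}\Big)
&=\frac{H.R}2\big(\mv(U)^2+2r^2+r^2H^2\big)\\
&\qquad+\Big((c.H)(c.R)-\frac{H.R}2\,c^2\Big).
\end{align*}

The second summand is non-negative for every real class $c$. To see this, rescale so that $H^2=1$, and write $R=aH+R'$ and $c=xH+c'$ with $R',c'\in H^\perp$. By the Hodge index theorem, $|y|=\sqrt{-y^2}$ is a Euclidean norm on $H^\perp$, and $|R'|<a$. Twice the second summand is
$$a(x^2+|c'|^2)+2x\,c'.R'\geq a(|x|-|c'|)^2\geq0.$$

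If $r\neq0$, then the first summand is positive by (K1). If $r=0$, then the whole expression is $(c.H)(c.R)$, where $c=c_1(U)$ satisfies $c^2\geq-2$. If $c\neq0$, one of $\pm c$ is effective by Riemann--Roch, and the product is positive. So $d\phi/ds>0$ unless $r=0$ and $c=0$, in which case $U$ is a shift of a skyscraper sheaf and $d\phi/ds=0$.

\subsection{Faces of the positive cone}\label{app:faces}

Let $L$, $\cC$ and $\Lambda$ be as in Section \ref{sec:K3}. We check that $O(L)$ has finitely many orbits on faces. This is the reduction argument used for the cone conjecture in \cite{MY15}.

By reduction theory \cite[Chapter II]{AMRT}, there are non-zero $x_1,\ldots,x_k\in L$ in the closure of one component of $\cC$ such that the $O(L)$-translates of the cone $\Pi=\sum\bR_{\geq0}x_i$ cover $\cC$. Every face has a translate that meets $\Pi\cap\cC$. This set is convex, so it is enough to show that only finitely many $\lambda\in\Lambda$ vanish somewhere on it.

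Suppose that $\lambda$ vanishes at $\sum_{i\in I}a_ix_i\in\cC$, where all $a_i>0$. There are two cases.
\begin{itemize}
\item We have $(\lambda,x_i)=0$ for all $i\in I$. Then $\lambda$ is orthogonal to $\sum_{i\in I}x_i\in\cC$. So it is a vector of bounded square in one of finitely many negative definite lattices.
\item There are $i,i'\in I$ with $(\lambda,x_i)=p$ and $(\lambda,x_{i'})=-q$ for positive integers $p,q$. Set $a=x_i^2$, $b=(x_i,x_{i'})$ and $c=x_{i'}^2$. The two vectors are not proportional, so $a,c\geq0$, $b>0$ and $b^2>ac$. The projection of $\lambda$ to their span has square
$$-\frac{cp^2+2bpq+aq^2}{b^2-ac}.$$
The orthogonal complement of the span is negative definite, and $\lambda^2\geq-m-2$. This bounds $pq$, and hence $p$ and $q$. It also bounds the projection of $\lambda$ to the complement.
\end{itemize}
In both cases there are finitely many possibilities for $\lambda$.

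\end{document}
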